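\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\hf}{\frac12}
\newcommand{\thf}{\tfrac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}[5]{\,{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\,;#5\right)}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Product formulas for Laguerre functions]{Product formulas for Laguerre functions and tensor product representations of $\su(1,1)$}
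\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of two Laguerre (Whittaker) functions with arbitrary complex parameters is expanded in Laguerre functions of the difference, or of the sum, of their arguments. The coefficients are built from products of a $_3F_2(1)$ and a $_2F_1$. For the difference, one contour integral covers all parameters and all positive arguments, and we determine its domain of convergence for complex arguments. For every pair of non-trivial irreducible unitary representations of $\su(1,1)$ the expansions give the Clebsch-Gordan decomposition in the parabolic bases, pointwise and with all discrete terms. Groenevelt's product formula for Laguerre polynomials is the case of a positive and a negative discrete series representation.
\end{abstract}

\maketitle

\section{Introduction}
When the decomposition of a tensor product is written out in eigenvectors of a Lie algebra element, it becomes an identity for special functions. For the parabolic element $X=-H+B-C$ of $\su(1,1)$ these functions are Laguerre polynomials in the discrete series, and Laguerre functions in the principal and complementary series. Two positive discrete series give the convolution identity for Laguerre polynomials of Van der Jeugt \cite{VdJ}, see also \cite{KJ}. From a positive and a negative discrete series Groenevelt \cite[Thm.3.10]{G} obtains an integral for $L^{(2k_1-1)}_{n_1}(x_1)L^{(2k_2-1)}_{n_2}(x_2)$ over Laguerre functions of $x_2-x_1$. The integrand takes three different forms, according to the sign of $x_2-x_1$. The formula is derived for $k_1+k_2\ge\hf$ and $|k_1-k_2|\le\hf$, where there are no discrete terms. A dual summation formula is given in \cite[Rem.3.2]{GKR}.

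Much is known about the other tensor products. For their decomposition see Repka \cite{Rep}. Basu and Wolf \cite{BW} express the parabolic Clebsch-Gordan coefficients of all couplings by $_2F_1$-functions, and for the standard bases one finds $_3F_2$-functions, see \cite{G2}, \cite{Ner}. For representations of $PGL_2$ under a temperedness condition, Blomer, Jana and Nelson \cite{BJN} give integral transforms that decompose products of vectors in Kirillov models. There are also product and addition formulas for Whittaker functions in which one integrates over an argument \cite{SGY}, \cite{Y}, or in which the product stands under the integral sign \cite{CHV}. We have not found in the literature an extension of \cite[Thm.3.10]{G} to arbitrary Laguerre functions.

In this paper we give such an extension, without any restriction on the parameters. Theorem \ref{thm:diff} expands the product of two Laguerre functions, with four free complex parameters, in Laguerre functions of $x_1-x_2$. It is a single integral for all $x_1,x_2>0$, and it needs no discrete terms. Theorem \ref{thm:dom} gives its domain of convergence for complex arguments. Theorem \ref{thm:sum} is the companion formula, which also covers the sum of the arguments, and which contains both Groenevelt's formula and the convolution identity. In Theorems \ref{thm:unit} and \ref{thm:CG} we take an arbitrary pair from the four classes of irreducible unitary representations. We list the discrete terms, and we prove that the product formula is the spectral decomposition of the Casimir operator.

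The method is to expand the product along the rays $x_1/x_2=\text{constant}$ by means of Wimp's index transform \cite{Wi}. The connection with this transform is noticed, for polynomials, in \cite[Rem.3.11]{G}. The coefficients are then evaluated using a separation of variables that Henrici \cite{Hen} applied to series expansions of solutions that are regular at the origin.

In \S\ref{sec:2} we extend the index transform to complex parameters. The product formulas are proved in \S\ref{sec:3}, and \S\ref{sec:4} deals with representations of $\su(1,1)$.

\emph{Notations.}
We write $\Ga(a\pm b)=\Ga(a+b)\Ga(a-b)$ and $s=\si+i\rho$, and $\int_{(\si)}$ is the integral upwards along $\Re s=\si$. The relation $f\asymp g$ means that $|f/g|$ lies between two positive constants. Suppose that near $0$ the function $h$ is a finite sum of terms $t^{b-1}(\log t)^lG(t)$, with $G$ holomorphic at $0$ and $b\notin\Z_{\le0}$. Then $\int_0^\infty h(t)dt$ denotes the finite part, i.e.\ the value at $p=0$ of the meromorphic continuation of $\int_0^\infty t^ph(t)dt$. It is calculated by expanding $G$ and using
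\begin{equation}\label{eq:fp}
\int_0^\eta t^{b-1}(\log t)^l\,dt=\frac{\partial^l}{\partial b^l}\frac{\eta^b}{b}.
\end{equation}
Numbers of statements in \cite{G} refer to the arXiv version.

\section{Laguerre functions}\label{sec:2}
In this section we prove an expansion in Laguerre functions with complex parameters. We use Whittaker's notation. Put $c=\hf-\ka$ and
\[
M_{\ka,s}(t)=e^{-t/2}t^{\hf+s}{}_1F_1(c+s;1+2s;t),\qquad
W_{\ka,s}(t)=e^{-t/2}t^{\hf+s}U(c+s;1+2s;t).
\]
The following facts can be found in \cite[Ch.13]{DLMF}. Both functions solve
\begin{equation}\label{eq:D}
D_\ka f=(\tfrac14-s^2)f,\qquad D_\ka=-t^2\frac{d^2}{dt^2}+\frac{t^2}4-\ka t,
\end{equation}
and this equation is invariant under $(t,\ka)\mapsto(-t,-\ka)$. The functions $W_{\ka,s}=W_{\ka,-s}$ and $M_{\ka,s}/\Ga(1+2s)$ are entire in $(\ka,s)$, and
\begin{equation}\label{eq:conn}
W_{\ka,s}=\frac{\Ga(-2s)}{\Ga(c-s)}M_{\ka,s}+\frac{\Ga(2s)}{\Ga(c+s)}M_{\ka,-s}.
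\end{equation}
For $2s\in\Z$ one takes the limit, and a logarithm may appear. For $t\to\infty$ in the sector $\Sigma=\{t\ne0\mid|\arg t|\le\pi/4\}$ we have $W_{\ka,s}(t)\sim e^{-t/2}t^\ka$ and $M_{\ka,s}(t)/\Ga(1+2s)=\cO(e^{t/2}t^{-\ka})$, locally uniformly in the parameters. The Laguerre polynomials are the special case
\begin{equation}\label{eq:pol}
W_{k+n,k-\hf}(t)=(-1)^n(2k)_nM_{k+n,k-\hf}(t)=(-1)^nn!\,e^{-t/2}t^kL_n^{(2k-1)}(t).
\end{equation}

We normalize the Laguerre function by $\psi_{\ka,s}(0)=1$ and
\[
\psi_{\ka,s}(t)=\frac{\Ga(\hf-\tau\ka+s)}{\Ga(2s)}\,|t|^{s-\hf}\,W_{\tau\ka,s}(|t|),\qquad t\in\R\setminus\{0\},\quad\tau=\sgn t.
\]
For $\Re s>0$ it is continuous on $\R$. In this notation the norm evaluation in \cite[Thm.2.9]{G} reads
\begin{equation}\label{eq:norm}
\int_\R|\psi_{\ka,i\rho}(t)|^2dt=\omega_\ka(\rho):=\frac{\pi^2}{|\Ga(2i\rho)\cos\pi(\ka+i\rho)|^2},\qquad\ka\in\R,\ \rho>0.
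\end{equation}

\begin{lem}\label{lem:est}
Let $\ka$ and $\si$ be bounded and $|\rho|\to\infty$. Then $t^{-\hf-s}M_{\ka,s}(t)\to1$ uniformly on bounded subsets of $\C$. Moreover, there is an $N$ such that, uniformly in $t$,
\begin{align}
M_{\ka,s}(t)&=\cO\Big(|\rho|^N\,|t^{\hf+s}e^{t/2}|\,(1+|t|)^{-\hf-\si-\Re\ka}\Big),&&t\in\Sigma,\label{eq:Mest}\\
W_{\ka,s}(t)&=\cO\Big(|\rho|^Ne^{-\pi|\rho|/2}\,t^{\hf-|\si|}e^{t/2}(1+t)^{|\si|-\hf-\Re\ka}\Big),&&t>0.\label{eq:West}
\end{align}
\end{lem}
\begin{proof}
The quotients $(c+s+j)/(1+2s+j)$, $j\ge0$, are uniformly bounded and each tends to $\hf$. So the $_1F_1$-series tends to $e^{t/2}$. For $\si\ge|\Re\ka|+\hf$ we obtain \eqref{eq:Mest} from Stirling's formula and
\[
M_{\ka,s}(t)=\frac{\Ga(1+2s)}{\Ga(\hf+s\pm\ka)}\,t^{\hf+s}e^{t/2}\int_0^1e^{-tv}v^{s+\ka-\hf}(1-v)^{s-\ka-\hf}dv.
\]
The contiguous relation
\[
M_{\ka,s-1}(t)=\Big(\frac1t-\frac{2\ka}{4s^2-1}\Big)M_{\ka,s}(t)+\frac{(s+\hf)^2-\ka^2}{4s(s+1)(2s+1)^2}M_{\ka,s+1}(t)
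\]
carries the estimate from $\si$ and $\si+1$ to $\si-1$. Finally \eqref{eq:West} follows from \eqref{eq:Mest}, \eqref{eq:conn} and Stirling's formula.
\end{proof}

For a finite set $A\subset\C$, let $\mathcal F(\ka,A)$ consist of the functions $f$, holomorphic near $\Sigma$, with the following two properties. For $t\to\infty$ in $\Sigma$ we have $f(t)=\cO(e^{-t/2}t^\ka)$. Near $0$, $f$ is a finite sum of terms $t^{\hf+a}(\log t)^lG(t)$ with $a\in A$ and $G$ holomorphic at $0$. For such $f$ we define
\[
R_f(s)=\frac{\Ga(c+s)}{\Ga(2s)}\int_0^\infty f(t)M_{\ka,s}(t)\frac{dt}{t^2},\qquad
\hat f(s)=\int_0^\infty f(t)W_{\ka,s}(t)\frac{dt}{t^2}.
\]
By \eqref{eq:fp}, $R_f$ is meromorphic, with poles contained in
\[
P=\{-a-j\mid a\in A\cup\{c\},\ j\in\Z_{\ge0}\}.
\]
By \eqref{eq:conn},
\begin{equation}\label{eq:fold}
R_f(s)+R_f(-s)=w_\ka(s)\hat f(s),\qquad w_\ka(s)=\frac{\Ga(c\pm s)}{\Ga(\pm2s)}.
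\end{equation}

We use the following known result, see \cite{Wi}, \cite{SGY}. For real $\ka<\hf$ the map $f\mapsto\hat f(i\,\cdot)$ extends to a unitary operator from $L^2\big((0,\infty),t^{-2}dt\big)$ onto $L^2\big((0,\infty),w_\ka(i\rho)d\rho/2\pi\big)$, with inverse
\begin{equation}\label{eq:Wimp}
f(t)=\frac1{2\pi}\int_0^\infty w_\ka(i\rho)\hat f(i\rho)W_{\ka,i\rho}(t)\,d\rho.
\end{equation}

\begin{prop}\label{prop:exp}
Let $\ka\in\C$, $f\in\mathcal F(\ka,A)$ and $t>0$.
\begin{enumerate}
\item[(i)] In every vertical strip $R_f(s)=\cO(|\rho|^Ne^{\pi|\rho|/4})$ for $|\rho|\to\infty$, for some $N$.
\item[(ii)] If $P$ lies to the left of the line $\Re s=\si$, then
\[
f(t)=\frac1{2\pi i}\int_{(\si)}R_f(s)W_{\ka,s}(t)\,ds.
\]
\item[(iii)] For sufficiently small $\delta>0$,
\[
f(t)=\frac1{4\pi i}\int_{(\delta)}w_\ka(s)\hat f(s)W_{\ka,s}(t)\,ds+\sideset{}{'}\sum_{z\in P,\ \Re z\ge0}\Res_{s=z}R_f(s)W_{\ka,s}(t).
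\]
The prime means that residues on the imaginary axis are multiplied by $\hf$.
\end{enumerate}
The integrals converge absolutely, and locally uniformly in $t$.
\end{prop}
\begin{proof}
The integrand of $R_f$ is $\cO(t^{-2})$ at infinity in $\Sigma$, so we may integrate along $\arg t=\frac\pi4\sgn\rho$. On this ray $|t^s|=|t|^\si e^{-\pi|\rho|/4}$. Fix a small $\eta>0$. By \eqref{eq:Mest} the part $|t|\ge\eta$ of the integral is $\cO(|\rho|^Ne^{-\pi|\rho|/4})$. By the first statement of Lemma \ref{lem:est}, the $j$-th Taylor coefficient of $G(t)t^{-\hf-s}M_{\ka,s}(t)$ is $\cO((2\eta)^{-j})$ uniformly in $s$. So by \eqref{eq:fp} the part $|t|\le\eta$ is $\cO(e^{-\pi|\rho|/4})$. Stirling's formula now gives (i), and the convergence of the integrals follows from \eqref{eq:West}.

For (ii) we first assume that $\ka<\hf$ is real and that $\Re a>0$ for all $a\in A$. Then \eqref{eq:Wimp} applies, and it holds pointwise because both sides are continuous. By \eqref{eq:fold} this is (ii) with $\si=0$, and by (i) the line may be moved. In the general case we consider
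\[
f_{p,\lambda}(t)=t^p(1+t)^{\lambda-\ka-p}f(t)\in\mathcal F(\lambda,A+p).
\]
Choose a ball in $\C^2$ which contains $(0,\ka)$, and also a real point $(p,\lambda)$ for which the first case applies. Take $\si$ so large that no pole reaches the line for $(p,\lambda)$ in this ball. The estimates above are uniform on the ball, so both sides of (ii) for $f_{p,\lambda}$ are holomorphic there. They agree on an open subset of $\R^2$, hence also at $(0,\ka)$. Moving the line gives (ii).

By \eqref{eq:fold} the first term in (iii) is the average of the right hand sides of (ii) for $\si=\delta$ and $\si=-\delta$. So (iii) follows from (ii) and the residue theorem.
\end{proof}

Let $s_j=\ka-\hf-j$, $j\in\Z_{\ge0}$. If $\Re s_j>0$ and $a+s_j\notin\Z_{\le0}$ for all $a\in A$, then \eqref{eq:pol} gives
\begin{equation}\label{eq:res}
\Res_{s=s_j}R_f(s)=\frac{2s_j}{j!\,\Ga(2\ka-j)}\,\hat f(s_j).
\end{equation}

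\section{Product formulas}\label{sec:3}
Throughout this section $\ka_1,\ka_2,\mu_1,\mu_2$ are arbitrary complex numbers, and $A$ consists of the four numbers $\hf\pm\mu_1\pm\mu_2$.

\subsection{Hypergeometric functions}
The part of the continuous dual Hahn polynomials will be played by
\[
I(s;\ka_1,\mu_1;\ka_2,\mu_2)=\int_0^\infty W_{\ka_1,\mu_1}(x)W_{\ka_2,\mu_2}(x)\,x^{s-\frac32}dx,
\]
which is meromorphic in $s$. It is classical that this is a $_3F_2$-function. We need the following form.

\begin{lem}\label{lem:I}
Put $a=\hf+\mu_1+\mu_2$, $\alpha_i=\hf+\mu_i-\ka_i$, $b_1=1+\mu_1-\ka_2$ and $b_2=1+\mu_2-\ka_1$. For $\si>|\Re\mu_1|+|\Re\mu_2|-\hf$,
\begin{multline*}
I(s;\ka_1,\mu_1;\ka_2,\mu_2)=\\
\frac{\Ga(s+\hf+\mu_1\pm\mu_2)\Ga(s+\hf-\mu_1+\mu_2)}{\Ga(s+b_1)\Ga(s+b_2)}\F32{s+a,\alpha_1,\alpha_2}{s+b_1,s+b_2}{1}.
\end{multline*}
For such $\si$ and $|\rho|\to\infty$ we have $I(s;\ka_1,\mu_1;\ka_2,\mu_2)\asymp\Ga(s+\ka_1+\ka_2-\hf)$.
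\end{lem}
\begin{proof}
By analytic continuation we may take $\Re\alpha_1>0$ and $\si$ large. We insert
\[
W_{\ka_1,\mu_1}(x)=\frac{x^{\hf+\mu_1}e^{-x/2}}{\Ga(\alpha_1)}\int_0^\infty e^{-xv}v^{\alpha_1-1}(1+v)^{2\mu_1-\alpha_1}dv.
\]
By \cite[(13.23.4)]{DLMF} and Pfaff's transformation, the integral over $x$ is
\begin{multline}\label{eq:Lap}
\int_0^\infty x^{s+\mu_1-1}e^{-(v+\hf)x}W_{\ka_2,\mu_2}(x)dx=\\
\frac{\Ga(s+\hf+\mu_1\pm\mu_2)}{\Ga(s+b_1)}(1+v)^{-s-a}\F21{s+a,\alpha_2}{s+b_1}{\frac v{1+v}}.
\end{multline}
With $z=v/(1+v)$ it remains to integrate this $_2F_1$ against $z^{\alpha_1-1}(1-z)^{s+b_2-\alpha_1-1}$ over $(0,1)$, which gives the $_3F_2$-series.

Put $d=b_1+b_2-a$. For large $|\rho|$,
\[
\frac{(s+a)_n(s+d)_n}{(s+b_1)_n(s+b_2)_n}=\prod_{j<n}\big(1+\cO(|s+j|^{-2})\big)
\]
is bounded uniformly in $n$ and $\rho$, and $|(s+d)_n|\ge\prod_{j<n}\max(1,\si+\Re d+j)$. So the $n$-th term of the series is $\cO(n^{-\si-\frac32+\Re(\mu_1+\mu_2)})$ uniformly in $\rho$, which is summable. For $n\ge1$ it tends to $0$. Hence the series tends to $1$, and Stirling's formula finishes the proof.
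\end{proof}

The next lemma is the separation of variables used in \cite{Hen}.

\begin{lem}\label{lem:sep}
Let $D_{\ka_i}f_i=(\frac14-\mu_i^2)f_i$, $i=1,2$, and $F(t,u)=f_1(tu)f_2(t(1-u))$. Then $D_{\ka_1+\ka_2}F=\Lambda F$, where $D_{\ka_1+\ka_2}$ acts in $t$ and
\[
\Lambda=u(1-u)\frac{\partial^2}{\partial u^2}+\frac{\frac14-\mu_1^2}u+\frac{\frac14-\mu_2^2}{1-u}.
\]
\end{lem}
\begin{proof}
The equation for $f_i$ is $J_if_i=\ka_if_i$, where
\begin{equation}\label{eq:J}
J_i=-x\frac{d^2}{dx^2}-\frac{\frac14-\mu_i^2}x+\frac x4.
\end{equation}
For $x=tu$ and $y=t(1-u)$ the chain rule gives $x\partial_x^2+y\partial_y^2=t\partial_t^2+t^{-1}u(1-u)\partial_u^2$. Now add the two equations and multiply by $t$.
\end{proof}

The equation $\Lambda V=(\frac14-s^2)V$ is hypergeometric. Its solutions behave like $u^{\hf\pm\mu_1}$, $(1-u)^{\hf\pm\mu_2}$ and $u^{\hf\pm s}$ at $0$, $1$ and $\infty$. For $\nu=\pm\mu_1$ it has the solution
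\[
\varphi^\nu_s(u)=|u|^{\hf+\nu}(1-u)^{\hf+\mu_2}\F21{\hf+\nu+\mu_2+s,\hf+\nu+\mu_2-s}{1+2\nu}{u},\qquad0\ne u<1,
\]
which is a Jacobi function times an elementary factor. We also define, for $x_1,x_2>0$,
\[
\Phi_s(x_1,x_2)=x_1^{\hf-s}\Big(\frac{x_2}{x_1}\Big)^{\hf+\mu_2}\F21{\hf+s+\mu_1+\mu_2,\hf+s-\mu_1+\mu_2}{1+2s}{1-\frac{x_2}{x_1}}.
\]
Then $\Phi_s(u,u-1)$, $u>1$, is the solution with exponent $\hf-s$ at $\infty$, i.e.\ a Jacobi function of the second kind. The function $\Phi_s$ is homogeneous of degree $\hf-s$. By Pfaff's transformation it is invariant under $(x_1,\mu_1)\leftrightarrow(x_2,\mu_2)$.

\subsection{The difference of the arguments}

\begin{thm}\label{thm:diff}
Let $\ka_1,\ka_2,\mu_1,\mu_2\in\C$ and
\[
\si>\max\big\{0,\ |\Re\mu_1|+|\Re\mu_2|-\thf,\ |\Re(\ka_1-\ka_2)|-\thf\big\}.
\]
Then for all $x_1,x_2>0$
\begin{multline}\label{eq:diff}
W_{\ka_1,\mu_1}(x_1)W_{\ka_2,\mu_2}(x_2)=\\
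\frac1{2\pi i}\int_{(\si)}I(s;\ka_1,\mu_1;\ka_2,\mu_2)\,\Phi_s(x_1,x_2)\,\psi_{\ka_1-\ka_2,s}(x_1-x_2)\,ds,
\end{multline}
and the integral converges absolutely.
\end{thm}
\begin{proof}
Write $I(s)$ for the first factor of the integrand, and put $\ka=\ka_1-\ka_2$. For $x_1=x_2$ the integrand is $I(s)x_1^{\hf-s}$. It is integrable by Lemma \ref{lem:I}, and \eqref{eq:diff} is Mellin's inversion formula. Both sides of \eqref{eq:diff} are symmetric in the indices $1$ and $2$, so it remains to treat $x_1>x_2$.

For $u>1$ the function $f(t)=W_{\ka_1,\mu_1}(tu)W_{\ka_2,\mu_2}(t(u-1))$ belongs to $\mathcal F(\ka,A)$. Lemma \ref{lem:sep}, with $\ka_2$ replaced by $-\ka_2$, gives $D_\ka f=\Lambda f$. Put
\[
V(u)=\int_0^\infty f(t)M_{\ka,s}(t)\frac{dt}{t^2},\qquad\Re s=\si.
\]
The operator $D_\ka$ is formally symmetric for $t^{-2}dt$. The boundary term $f'M_{\ka,s}-fM_{\ka,s}'$ vanishes at $0$ because $\Re(a+s)>0$ for $a\in A$. It vanishes at $\infty$ because $u>1$. Integrating by parts we find $\Lambda V=(\frac14-s^2)V$.

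With $m(t)=t^{-\hf-s}M_{\ka,s}(t)$, dominated convergence gives
\[
u^{s-\hf}V(u)=\int_0^\infty W_{\ka_1,\mu_1}(x)W_{\ka_2,\mu_2}\Big(x-\frac xu\Big)m\Big(\frac xu\Big)x^{s-\frac32}dx\longrightarrow I(s),\qquad u\to\infty.
\]
Since $\si>0$, this determines the solution, and $V(u)=I(s)\Phi_s(u,u-1)$. For $t=x_1-x_2$ and $u=x_1/t$ the homogeneity of $\Phi_s$ then gives
\begin{equation}\label{eq:RW}
R_f(s)W_{\ka,s}(t)=I(s)\,\Phi_s(x_1,x_2)\,\psi_{\ka,s}(t).
\end{equation}
Now apply Proposition \ref{prop:exp}(ii).
\end{proof}

For complex arguments we put $p=\sqrt{x_1}+\sqrt{x_2}$, $q=\sqrt{x_1}-\sqrt{x_2}$ and $r=q/p$, so that
\[
x_1=\tfrac14p^2(1+r)^2,\qquad x_2=\tfrac14p^2(1-r)^2,\qquad x_1-x_2=pq.
\]
For $|r|<1$ the point $1-x_2/x_1=4r/(1+r)^2$ avoids $[1,\infty)$. So the left hand side and the integrand of \eqref{eq:diff} continue analytically from $p>q>0$ to all $p,q$ on the Riemann surface of the logarithm with $0<|q|<|p|$.

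\begin{thm}\label{thm:dom}
Let $0<|q|<|p|$ and $\vartheta=\max\{|\arg p|,|\arg q|\}$, and let the parameters be as in Theorem \ref{thm:diff}. If $\vartheta<\pi/4$, the integral converges absolutely and \eqref{eq:diff} holds. If $\vartheta>\pi/4$, the modulus of the integrand grows exponentially along at least one half of the line.
\end{thm}
\begin{proof}
Write $\Phi_s=(p/2)^{1-2s}(1-r^2)^\hf h_s(r)$. Then $h_s$ is holomorphic for $|r|<1$ and $h_s(0)=1$. The substitution $u=(1+r)^2/4r$ turns the hypergeometric equation into
\[
r^2h_s''+(1+2s)rh_s'=Q\,h_s,\qquad Q(r)=\frac{(\frac14-4\mu_1^2)r}{(1+r)^2}-\frac{(\frac14-4\mu_2^2)r}{(1-r)^2}.
\]
Comparing Taylor coefficients, we find
\[
h_s(r)=1+\frac1{2s}\int_0^1(1-v^{2s})Q(vr)h_s(vr)\frac{dv}v.
\]
So $h_s=1+\cO(1/s)$ for $|\rho|\to\infty$, locally uniformly in $r$; this is a case of Watson's asymptotic formula for the $_2F_1$. By \eqref{eq:conn} and Lemma \ref{lem:est},
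\[
\psi_{\ka,s}(t)=1+o(1)+\gamma(s)t^{2s}(1+o(1)),\qquad\gamma(s)=\frac{\Ga(c+s)\Ga(-2s)}{\Ga(c-s)\Ga(2s)}\asymp|\rho|^{-2\si}.
\]
With Lemma \ref{lem:I} we conclude that, for some real $N$, the integrand is
\[
\asymp|\rho|^Ne^{-\pi|\rho|/2}\Big(p^{-2s}(1+o(1))+\gamma(s)q^{2s}(1+o(1))\Big).
\]
The two terms have the orders $e^{2\rho\arg p}$ and $|\rho|^{-2\si}e^{-2\rho\arg q}$. As $\si>0$, at each end of the line one of them is negligible compared with the other, so they do not cancel. This proves the statement for $\vartheta>\pi/4$. For $\vartheta<\pi/4$ the convergence is locally uniform, and \eqref{eq:diff} follows by analytic continuation.
\end{proof}

\subsection{The sum of the arguments}
Next we consider $W_{\tau_1\ka_1,\mu_1}(|x|)W_{\tau_2\ka_2,\mu_2}(|y|)$, where $\tau_1=\sgn x$, $\tau_2=\sgn y$ and $xy(x+y)\ne0$. We may interchange the factors, and we may change the signs of $x,y,\ka_1,\ka_2$ simultaneously. So there is no loss in assuming
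\begin{equation}\label{eq:xy}
y>0,\qquad t=x+y>0.
\end{equation}
We put $\tau=\sgn x$, $u=x/t<1$, $\ka=\ka_1+\ka_2$ and
\[
K_\nu(s;u)=I(\nu;\ka_2,\mu_2;\ka,s)\,\varphi^\nu_s(u).
\]

\begin{thm}\label{thm:sum}
Let $\ka_1,\ka_2,\mu_1,\mu_2\in\C$, and define $f_1$ and $K$ in one of the following ways.
\begin{enumerate}
\item[(a)] $f_1(x)=W_{\tau\ka_1,\mu_1}(|x|)$ and
\[
K(s;u)=\sum_{\nu=\pm\mu_1}\frac{\Ga(-2\nu)}{\Ga(\hf-\nu-\tau\ka_1)}K_\nu(s;u),
\]
where for $2\mu_1\in\Z$ the limit in $\mu_1$ is taken.
\item[(b)] $f_1(x)=M_{\tau\ka_1,\mu_1}(|x|)$ and $K=K_{\mu_1}$. Here $1+2\mu_1\notin\Z_{\le0}$, and either $x<0$ or $\ka_1-\mu_1-\hf\in\Z_{\ge0}$.
\end{enumerate}
Put $f(t)=f_1(tu)W_{\ka_2,\mu_2}(t(1-u))$. Then, under \eqref{eq:xy} and for small $\delta>0$,
\begin{multline}\label{eq:sum}
f_1(x)W_{\ka_2,\mu_2}(y)=\frac1{4\pi i}\int_{(\delta)}w_\ka(s)K(s;u)W_{\ka,s}(x+y)\,ds\\
+\sideset{}{'}\sum_{z\in P,\ \Re z\ge0}\Res_{s=z}R_f(s)W_{\ka,s}(x+y).
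\end{multline}
The integral converges absolutely and the sum is finite. If $-z\notin P$, the residue at $z$ equals that of the integrand.
\end{thm}
\begin{proof}
In both cases $f\in\mathcal F(\ka,A)$. By Proposition \ref{prop:exp}(iii) and \eqref{eq:fold} it suffices to show that $\hat f(s)=K(s;u)$. Consider
\[
V_\nu(u)=\int_0^\infty M_{\tau\ka_1,\nu}(t|u|)\,W_{\ka_2,\mu_2}(t(1-u))\,W_{\ka,s}(t)\frac{dt}{t^2}.
\]
The integrand decays exponentially because $u<1$. Let $\Re\nu$ be large. Then we can integrate by parts as in the proof of Theorem \ref{thm:diff}, and we find $\Lambda V_\nu=(\frac14-s^2)V_\nu$, with $\mu_1$ replaced by $\nu$. By dominated convergence $|u|^{-\hf-\nu}V_\nu(u)\to I(\nu;\ka_2,\mu_2;\ka,s)$ for $u\to0$. Hence $V_\nu(u)=K_\nu(s;u)$. Both sides are meromorphic in $\nu$, so the identity holds for the finite parts as well. This proves (b), and by \eqref{eq:conn} it proves (a) for $2\mu_1\notin\Z$.

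Finally let $2\mu_1\in\Z$. For large $\Re p$ the integral $\int_0^\infty t^{p-2}f(t)W_{\ka,s}(t)dt$ is holomorphic in $\mu_1$, so it equals its mean over a small circle around $\mu_1$. Continue this identity to $p=0$. It then shows that $\hat f(s)$ is the mean of $K(s;u)$ over the circle. The same argument with Cauchy's kernel shows that $\hat f(s)$ is holomorphic inside the circle, so it is the limit of $K(s;u)$.
\end{proof}

\begin{rem}
(i) In case (b) take $x=-x_1<0$, $y=x_2>x_1$, $\mu_i=k_i-\hf$, $\ka_1=-k_1-n_1$ and $\ka_2=k_2+n_2$. Put $a=k_1+k_2-\hf$ and $b=k_2-k_1+\hf$, and note that $c=k_1-k_2+n_1-n_2+\hf$. From \eqref{eq:pol} and \eqref{eq:Lap} with $v=0$ we get
\[
I(\mu_1;\ka_2,\mu_2;\ka,i\rho)=(-1)^{n_2}\frac{\Ga(a\pm i\rho)}{\Ga(2k_1+n_1)}s_{n_2}(\rho^2;a,b,c),
\]
where $s_n(\rho^2;a,b,c)=(a+b)_n(a+c)_n\,{}_3F_2(-n,a+i\rho,a-i\rho;a+b,a+c;1)$ is a continuous dual Hahn polynomial. For $k_1,k_2>0$, if no residues contribute, \eqref{eq:sum} becomes
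\begin{multline*}
L_{n_1}^{(2k_1-1)}(x_1)L_{n_2}^{(2k_2-1)}(x_2)=\frac{e^{x_1}}{2\pi\,n_1!\,n_2!\,\Ga(2k_1)}\int_0^\infty\left|\frac{\Ga(a+i\rho)\Ga(c+i\rho)}{\Ga(2i\rho)}\right|^2\\
\times s_{n_2}(\rho^2;a,b,c)\F21{a+i\rho,a-i\rho}{2k_1}{-\frac{x_1}t}t^{i\rho-a}U(c+i\rho;1+2i\rho;t)\,d\rho,
\end{multline*}
with $t=x_2-x_1$. This is \cite[Thm.3.10]{G}, apart from two misprints in the arXiv version: there the exponent of $t$ has the opposite sign, and the polynomials for $x_1<x_2$ and $x_1>x_2$ are interchanged. So case (b) extends that formula to complex $k_1,k_2,n_1,n_2$.

(ii) We have not investigated the boundary case $\vartheta=\pi/4$ of Theorem \ref{thm:dom}, nor the largest complex domain for \eqref{eq:sum}.
\end{rem}

\section{Clebsch-Gordan decomposition for all pairs of representations}\label{sec:4}

\subsection{The representations}
The generators of $\su(1,1)$ satisfy $[H,B]=2B$, $[H,C]=-2C$, $[B,C]=H$, $H^*=H$ and $B^*=-C$. The Casimir element is $\Om=-\frac14(H^2+2H+4CB)$. We label the non-trivial irreducible unitary representations as in \cite[\S3.2]{G}. On the standard basis vector $e_n$ the element $\hf H$ acts as the weight $\ka$, and $\Om$ acts as $\frac14-\mu^2$, where
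\[
\begin{array}{l|c|c|c}
&\ka&\mu&S\\ \hline
\text{discrete series }\pi_k^\pm&\pm(k+n)&k-\hf&\pm(0,\infty)\\
\text{principal series }\pi^{\rho,\eps}&\eps+n&i\rho&\R\setminus\{0\}\\
\text{complementary series }\pi^{\lambda,\eps}&\eps+n&-\lambda-\hf&\R\setminus\{0\}
\end{array}
\]
Here $k>0$, and in the complementary series $\operatorname{dist}(\eps,\Z)<\hf+\mu<\hf$. So $\Re\mu>-\hf$ in all cases.

We need the spectral decomposition of $X$, see \cite[Props.3.2, 3.3, Rem.2.8]{G}, which is based on \cite{MR}. It identifies the representation space unitarily with $L^2(S,dx/|x|)$ in such a way that $-X$ is multiplication by $x$, and that on each half-line $\tau x>0$ in $S$ the vector $e_n$ is a non-zero multiple of $W_{\tau\ka,\mu}(|x|)$.

Let $\pi_1,\pi_2$ be any two of these representations. Their tensor product acts on $\cH=L^2(S_1\times S_2,dx\,dy/|xy|)$, and
\[
\frac{dx\,dy}{|xy|}=\frac{dt}{|t|}\,\frac{du}{|u(1-u)|},\qquad t=x+y,\quad u=x/t.
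\]
On each quadrant $e_{n_1}\otimes e_{n_2}$ is a multiple of a product as in Theorem \ref{thm:sum}(a). The symmetries that lead to \eqref{eq:xy} preserve the list of representations.

\subsection{The discrete terms}
Let $K$ be as in Theorem \ref{thm:sum}(a). If $\pi_1$ is a discrete series representation, we use instead the one-term expression $K=(-1)^{n_1}(2k_1)_{n_1}K_{\mu_1}$, which follows from \eqref{eq:pol} and Theorem \ref{thm:sum}(b).

\begin{thm}\label{thm:unit}
Let $(x,y)\in S_1\times S_2$ satisfy \eqref{eq:xy}. Put $\ka=\ka_1+\ka_2$, $s_j=\ka-\hf-j$ and $a=\hf+\mu_1+\mu_2$. Then
\begin{equation}\label{eq:unit}
\begin{split}
W_{\tau\ka_1,\mu_1}(|x|)W_{\ka_2,\mu_2}(y)={}&\frac1{2\pi}\int_0^\infty w_\ka(i\rho)K(i\rho;u)W_{\ka,i\rho}(t)\,d\rho\\
&+\sum_{0\le j<\ka-\hf}\frac{2s_j}{j!\,\Ga(2\ka-j)}K(s_j;u)W_{\ka,s_j}(t)\\
&+d\,|u|^{\hf+\mu_1}(1-u)^{\hf+\mu_2}W_{\ka,a}(t).
\end{split}
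\end{equation}
If $a$ is real and negative, then
\[
d=\frac{\Ga(-2\mu_1)\Ga(-2\mu_2)}{\Ga(\hf-\mu_1-\tau\ka_1)\Ga(\hf-\mu_2-\ka_2)}\,\frac{\Ga(\hf-\ka-a)}{\Ga(-2a)}.
\]
If $a=0$ and both representations are positive discrete series, the same holds with the last quotient replaced by $(-1)^{n_1+n_2}/(n_1+n_2)!$. In all other cases $d=0$.
\end{thm}
\begin{proof}
By \eqref{eq:pol} we may replace $A$ by the set of numbers $\hf+\nu_1+\nu_2$, where $\nu_i=\mu_i$ for a discrete series and $\nu_i=\pm\mu_i$ otherwise. All of these, except possibly $a$, have positive real part, and $\Re a>-\hf$.

If $\Re a>0$, the integral in $R_f$ is holomorphic for $\Re s\ge0$. A pole of $\Ga(c+s)$ at $0$ is cancelled by $1/\Ga(2s)$. So the only poles with $\Re s\ge0$ are the $s_j>0$, and \eqref{eq:res} gives their residues.

Let $\Re a\le0$. Then $\mu_1,\mu_2\in(-\hf,0)$. By \eqref{eq:conn} and \eqref{eq:fp} the integral in $R_f$ has exactly one pole with $\Re s\ge0$. It is simple, it lies at $-a$, and its residue is
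\[
\lim_{t\downarrow0}t^{-\hf-a}f(t)=\frac{\Ga(-2\mu_1)\Ga(-2\mu_2)}{\Ga(\hf-\mu_1-\tau\ka_1)\Ga(\hf-\mu_2-\ka_2)}|u|^{\hf+\mu_1}(1-u)^{\hf+\mu_2}.
\]
It can coincide with a pole of $\Ga(c+s)$ only if $\sum_i(\ka_i+\hf+\mu_i)\in\Z$. Modulo $1$, the $i$-th term lies in $[0,1+2\mu_i]$. It is the left end point only for a negative discrete series, and the right end point only for a positive one. The lengths of the two intervals add up to $1+2a\le1$, and $\pi_2$ is not a negative discrete series because $y>0$. So a coincidence occurs only for two positive discrete series with $a=0$.

In that case $c=-n_1-n_2$, and $\Ga(c+s)/\Ga(2s)\to2(-1)^{n_1+n_2}/(n_1+n_2)!$ for $s\to0$. So $R_f$ has a simple pole at $0$, which is counted with weight $\hf$. In every other case the residue above is multiplied by $\Ga(c-a)/\Ga(-2a)$, which vanishes for $a=0$. In all cases \eqref{eq:res} applies to the $s_j>0$.

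Finally, the integrand in \eqref{eq:sum} is even, and on the imaginary axis it has at most a simple pole at $0$. So it is regular on this axis, and we can take $\delta=0$.
\end{proof}

\subsection{Spectral decomposition of the Casimir operator}
It remains to show that \eqref{eq:unit} is the Clebsch-Gordan decomposition. From here on $\Om$ denotes the closure of the Casimir operator, defined on finite linear combinations of the $e_{n_1}\otimes e_{n_2}$. Let $\cH_\ka$ be the subspace of weight $\ka$, and let
\[
T=\{\tau=\pm1\mid\tau\in S_1,\ -\tau\in S_2\}.
\]
For $\tau\in T$ and a finite linear combination $f$ of basis vectors we put
\[
I_\tau f(s)=\int_0^\infty f(\tau x,-\tau x)\,x^{s-\frac32}dx.
\]
For $f=e_{n_1}\otimes e_{n_2}$ this is a non-zero multiple of $I(s;\tau\ka_1,\mu_1;-\tau\ka_2,\mu_2)$.

\begin{thm}\label{thm:CG}
The operator $\Om$ is self-adjoint. Let $E$ be its spectral measure.
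\begin{enumerate}
\item[(i)] For a Borel set $\mathcal B\subset\R$, the function $E(\mathcal B)(e_{n_1}\otimes e_{n_2})$ is obtained from the expansion \eqref{eq:unit} of $e_{n_1}\otimes e_{n_2}$ by keeping exactly those $W_{\ka,s}$ for which $\frac14-s^2\in\mathcal B$.
\item[(ii)] For every weight $\ka$, the map $E\big((\frac14,\infty)\big)f\mapsto\big(I_\tau f(i\rho)\big)_{\tau\in T}$ extends to a unitary operator
\[
E\big((\tfrac14,\infty)\big)\cH_\ka\longrightarrow L^2\Big((0,\infty),\frac{\omega_\ka(\rho)}{2\pi}d\rho\Big)\otimes\C^T,
\]
which intertwines $\Om$ with multiplication by $\rho^2+\frac14$.
\end{enumerate}
\end{thm}
\begin{proof}
The operators \eqref{eq:J} are formally symmetric for $dx/|x|$, and $J_ie_{n_i}=\ka_ie_{n_i}$. So a function $\zeta\in C_c^\infty(S_1\times S_2)$ has rapidly decreasing coefficients in the standard basis, and it lies in the domain of $\Om$. On such functions $\hf H$ acts as $J=J_1+J_2$ and $-X$ acts as $t$. Hence $Z=\frac14[H,X]$ acts as $x\partial_x+y\partial_y=t\partial_t$. The commutation relations give
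\[
\Om=\tfrac14X^2+\thf XH-Z^2+Z=\tfrac14t^2-tJ-t^2\partial_t^2.
\]
A vector $g\in\cH_\ka$ satisfies $Jg=\ka g$ as a distribution. If $g$ is in the domain of $\Om^*$, it follows that $\Om^*g=D_\ka g$. For almost every $u$ this is an ordinary differential equation in $t\ne0$. By symmetry we only discuss $t>0$.

Take a non-real $z=\frac14-\beta^2$ with $\Re\beta>\hf$. A non-zero solution of $D_\ka h=zh$ on $(0,\infty)$ has one of the following properties:
\begin{equation}\label{eq:alt}
h(t)\asymp e^{t/2}t^{-\ka}\quad(t\to\infty),\qquad\text{or}\qquad|h(t)|\to\infty\quad(t\downarrow0).
\end{equation}
Indeed, if the first fails, $h$ is a multiple of $W_{\ka,\beta}$, and $W_{\ka,\beta}(t)\asymp t^{\hf-\beta}$ at $0$ because $c+\beta\notin\R$. So $h\notin L^2(dt/t)$. Such $z$ exist in both half-planes, and $\Om$ preserves weights, so $\Om$ is self-adjoint.

Let $f=e_{n_1}\otimes e_{n_2}$, and write its expansion as $f=\int W_{\ka,s}(t)\,dm_u(s)$, where the measure $m_u$ includes the discrete terms. Put
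\[
g=(\Om-z)^{-1}f,\qquad g_0=\int\frac{W_{\ka,s}(t)}{\frac14-s^2-z}\,dm_u(s).
\]
For almost every $u$, both solve $(D_\ka-z)g=f$. By \eqref{eq:West}, Proposition \ref{prop:exp}(i) and dominated convergence, $g_0$ is bounded for $t\downarrow0$ and is $o(e^{t/2}t^{-\ka})$ for $t\to\infty$. For the discrete terms we use here \eqref{eq:pol} and $|a|<\hf$. Since $g\in L^2(dt/t)$, the difference $g-g_0$ has neither of the properties \eqref{eq:alt}. So $g=g_0$.

Now take the inner product with a test function $\zeta$ supported away from $t=0$. The estimates are locally uniform in $u$, so Fubini's theorem applies. We find that two finite measures on $\R$ have the same Stieltjes transform on an open subset of each half-plane. One is $\mathcal B\mapsto\langle E(\mathcal B)f,\zeta\rangle$, and the other is obtained by restricting the expansion to $\frac14-s^2\in\mathcal B$. So they are equal, which proves (i).

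For (ii) let $f\in\cH_\ka$ be a finite linear combination of basis vectors, and let $k(\rho;x,y)$ be the integrand in its expansion. For $h\in C_c^\infty(0,\infty)$ we have by (i)
\[
f_h:=\int_{(1/4,\infty)}h\big(\sqrt{\xi-1/4}\,\big)\,dE(\xi)f=\frac1{2\pi}\int_0^\infty h(\rho)k(\rho;x,y)\,d\rho.
\]
On the quadrant $\tau x>0>\tau y$, \eqref{eq:fold} and the continuation in $s$ of \eqref{eq:RW} give
\[
k(\rho;x,y)=\sum_{s=\pm i\rho}I_\tau f(s)\,\Phi_s(|x|,|y|)\,\psi_{\ka,s}(t).
\]
Let $\chi\in C_c(\R\setminus\{0\})$. The representation integrates to the universal covering group of $SU(1,1)$, and $\Om$ commutes with this group. In particular $\Om$ commutes with multiplication by $\chi(t)$. So $\|\chi f_h\|$ does not change if $h(\rho)$ is replaced by $e^{i\theta\rho}h(\rho)$. We let $\theta\to+\infty$.

For $t$ and $\rho$ in the supports of $\chi$ and $h$, the explicit form of $K$ shows that $k=\cO(|u(1-u)|^\eta)$ on $|u|\le2$, for some $\eta>0$. On $|u|>2$ we have $\Phi_s(|x|,|y|)=|x|^{\hf-s}+\cO(|u|^{-\hf})$. Both $\cO$-terms are square integrable for $du/|u(1-u)|$. By the Riemann-Lebesgue lemma and dominated convergence, their contributions to $\chi f_h$ tend to $0$ in norm. What remains on $|u|>2$ is
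\[
\chi(t)\,|x|^\hf\sum_\pm\frac1{2\pi}\int_0^\infty h(\rho)\,I_\tau f(\pm i\rho)\,\psi_{\ka,\pm i\rho}(t)\,e^{i\rho(\theta\mp\log|x|)}d\rho.
\]
These are Fourier integrals in $\log|x|$, which is bounded below here. The term with the lower signs tends to $0$ in norm. The other term is translated to $|x|=\infty$, where the measure is asymptotically $x^{-2}dx\,dt$. So Plancherel's theorem gives
\[
\|\chi f_h\|^2=\frac1{2\pi}\sum_{\tau\in T}\int_0^\infty|h(\rho)I_\tau f(i\rho)|^2\int_\R|\chi(t)\psi_{\ka,i\rho}(t)|^2dt\,d\rho.
\]
Let $\chi\uparrow1$, use \eqref{eq:norm}, and polarize in $f$. We obtain an isometry that maps $f_h$ to $(h\,I_\tau f)_\tau$, and this is the map in (ii).

It is surjective if the vectors $(I_\tau f(i\rho))_\tau$ span $\C^T$ for almost every $\rho$. For a basis vector $f$, Lemma \ref{lem:I} shows that the meromorphic function $I_\tau f$ is not identically zero. If $T$ has two elements, it also shows that $I_1f/I_{-1}f\asymp|\rho|^{2(\ka_1-\ka_2)}$ on a vertical line far to the right. So two different basis vectors of $\cH_\ka$ give a meromorphic determinant that is not identically zero.
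\end{proof}

\begin{rem}
(i) The Casimir eigenvalues in the three lines of \eqref{eq:unit} are those of the principal series, of $\pi^+_{\ka-j}$, and of the complementary series with $\lambda=-a-\hf$. For $\pi^+_{k_1}\otimes\pi^+_{k_2}$ the last line belongs to $\pi^+_{k_1+k_2}$. In that case $K(i\rho;u)=0$ for $\rho>0$, by \eqref{eq:pol} and \eqref{eq:Lap}, and \eqref{eq:unit} is the dual form of the convolution identity in \cite{VdJ}, \cite{KJ}.

(ii) The functions $\varphi^\nu_s$ and $\Phi_s$ do not depend on $n_1$ and $n_2$, and they play the part of the parabolic Clebsch-Gordan coefficients, cf.\ \cite{BW}. Theorem \ref{thm:CG}(ii) identifies the $_3F_2$-factor in \eqref{eq:diff} as the Clebsch-Gordan coefficient for the standard bases, and fixes its normalization. The multiplicity $0$, $1$ or $2$ of the principal series is of course known, see \cite{Rep}. For other forms of the orthogonality relations see \cite{G2}, \cite{Ner}.
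\end{rem}

\end{document}
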